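\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}

\def\R{\mathbb{R}}
\def\pa{\partial}
\def\eps{\varepsilon}
\def\F{\mathcal{F}}
\def\A{\mathcal{A}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\artanh}{artanh}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Existence, uniqueness and symmetry of self-similar hydraulic fractures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We classify the compactly supported self-similar solutions of the
fractional thin film equation with mobility $u^n$ which describes a
plane hydraulic fracture. When $0<n<4$, there is exactly one profile
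for each toughness $K\ge0$, each mass and each non-negative growth
exponent of the fluid volume. When $n\ge4$, there is none. The profile
is not assumed to be even or to have a connected positivity set. This
answers two questions of Imbert and Mellet: uniqueness, and existence
for a prescribed injection rate. The main tool is a comparison
principle for the slopes of two profiles after an inversion centered
at the injection point.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The model}

The opening $u(t,x)$ of a plane fracture driven by a viscous fluid
obeys the third order equation
\begin{equation}\label{eq:pde}
\pa_t u+\pa_x(u^n\pa_x I(u))=h(t)\delta\quad\text{in }\{u>0\},
\qquad I=-(-\Delta)^{1/2},
\end{equation}
where $h(t)\ge0$ is the rate at which fluid is injected at the origin.
At each tip $x_0$ of the fracture, the flux vanishes and the opening is
prescribed by the toughness $K\ge0$ of the rock:
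\begin{equation}\label{eq:bc}
u^n\pa_xI(u)\to0,\qquad u=K\sqrt{|x-x_0|}+o\big(\sqrt{|x-x_0|}\big)
\qquad\text{as }x\to x_0 .
\end{equation}
The physical exponent is $n=3$. The model goes back to Khristianovich
and Zheltov \cite{KZ} and to Geertsma and de Klerk \cite{GK}. Its
self-similar solutions have been studied by formal and numerical
methods since the work of Spence and Sharp \cite{SS}; see for instance
\cite{AD}. For weak solutions we refer to \cite{IM11,ST}.

The rigorous study of self-similar solutions is due to Imbert and
Mellet \cite{IM}. For $1\le n<4$, they constructed even solutions in two
situations, and described them near the tips. In the first, $K=0$,
$h=0$ and the mass is given. In the second, $K>0$ and the length of the
fracture at time $1$ is given, while $h(t)=\lambda t^{(n-3)/(6-n)}$ for
a constant $\lambda$ which cannot be chosen. They left two problems open
\cite[Remark~1.2]{IM}: whether every $\lambda>0$ occurs, and whether the
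solutions are unique, for $K=0$ as well as for $K>0$.

For the classical thin film equation, source-type solutions with zero
contact angle exist exactly when $0<n<3$, and the symmetric ones are
unique; see Bernis, Peletier and Williams \cite{BPW} and Ferreira and
Bernis \cite{FB}. In the non-local setting, the uniqueness results that
we know of concern $n=1$, $K=0$ and $h=0$, where the profile equation is
linear. With $(-\Delta)^s$ in any dimension, Segatti and V\'azquez
\cite{SV} found the explicit profile and showed that it is the only one
with a connected positivity set. Delgadino and Vaughan \cite{DV} removed
the connectedness assumption for Lipschitz profiles when $0<s<1/2$.
Their proof uses the gradient flow structure of the case $n=1$.

\subsection{Main results}

By a self-similar solution we mean a solution of the form
$u=t^{-\alpha}U(t^{-\beta}x)$ with $n\alpha+3\beta=1$. Its volume is
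$mt^\gamma$, where $m=\int U$ and $\gamma=\beta-\alpha$. Thus
\begin{equation}\label{eq:exponents}
\alpha=\frac{1-3\gamma}{n+3},\qquad \beta=\frac{1+n\gamma}{n+3},
\qquad h(t)=\gamma m\,t^{\gamma-1},
\end{equation}
and the condition $h\geq0$ means that $\gamma\ge0$.

\begin{definition}\label{def:profile}
Let $n>0$ and $\gamma\ge0$. A \emph{profile} with toughness $K\ge0$ and
mass $m>0$ is a continuous, compactly supported function $U\ge0$ with
$\int U=m$ and the following properties. The set $\Omega=\{U>0\}$ has
finitely many components, $I(U)'\in L^1_{loc}(\Omega)$, and
\begin{equation}\label{eq:profile}
-\alpha U-\beta xU'+(U^nI(U)')'=\gamma m\,\delta\quad\text{in }\mathcal D'(\Omega).
\end{equation}
Moreover, $U^nI(U)'\to0$ and $U(x)/\sqrt{|x-x_0|}\to K$ as $x$ tends,
within a component of $\Omega$, to an endpoint $x_0$ of that component.
\end{definition}

\begin{theorem}\label{thm:main}
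Let $n>0$, $\gamma\ge0$, $K\ge0$ and $m>0$.
\begin{itemize}
\item[\upshape(i)] If $n<4$, there is exactly one profile with
toughness $K$ and mass $m$. It is even, its support is an interval
$[-a,a]$, and it is strictly decreasing on $[0,a]$. The map
$m\mapsto a$ is an increasing homeomorphism of $(0,\infty)$, and the map
$K\mapsto a$ is strictly decreasing.
\item[\upshape(ii)] If $n\ge4$, there is no profile.
\end{itemize}
\end{theorem}

The function $u$ built from a profile has toughness
$Kt^{-\alpha-\beta/2}$. This is independent of time if and only if $K=0$
or $(6-n)\gamma=3$. We therefore obtain the following list.

\begin{corollary}\label{cor:main}
Let $0<n<4$. Problem \eqref{eq:pde}-\eqref{eq:bc} has exactly one
self-similar solution in each of the following cases:
\begin{itemize}
\item[\upshape(i)] $K=0$, $h=0$, and the mass $m>0$ is given;
\item[\upshape(ii)] $K>0$ and $h(t)=\lambda t^{\frac{n-3}{6-n}}$, with
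any $\lambda>0$;
\item[\upshape(iii)] $K=0$ and $h(t)=\lambda t^{\gamma-1}$, with any
$\lambda>0$ and $\gamma>0$.
\end{itemize}
It has no other self-similar solution with $h\ge0$, and it has none
when $n\ge4$.
\end{corollary}

\begin{remark}
\begin{enumerate}
\item When $n=3$, each constant injection rate and each $K\ge0$ produce
one and only one self-similar fracture. Its two wings have the same
shape.
\item Existence in case (iii), and for $n<1$, is not covered by
\cite{IM}. In cases (i) and (ii) with $1\le n<4$, uniqueness identifies
our solution with a solution of \cite{IM} of suitable length. We refer
to that paper for expansions at the tips, which are not used here.
\item The finiteness of the number of components is needed only when
$\gamma=0$. It can then be replaced with the assumption $U\in H^1(\R)$;
see Remark~\ref{rem:H1}.
\item Uniqueness is proved among self-similar solutions, in the sense of
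Definition~\ref{def:profile}. We make no claim about the Cauchy problem.
\end{enumerate}
\end{remark}

Section~\ref{sec:prelim} reduces the theorem to three propositions and
explains the method. Section~\ref{sec:green} deals with the linear
problem, and Section~\ref{sec:even} with the construction of even
solutions. The comparison principle is established in
Section~\ref{sec:comparison}, and the proof is completed in
Section~\ref{sec:main}.

\section{Preliminary}\label{sec:prelim}

\subsection{The profile equation}

Equation \eqref{eq:profile} can be written as
\begin{equation}\label{eq:flux}
\big(U^nI(U)'-\beta xU\big)'=\gamma(m\delta-U).
\end{equation}
We begin with necessary conditions.

\begin{proposition}\label{prop:necessary}
If $U$ is a profile, then $\{U>0\}$ is an interval $(-a_-,a_+)$
containing $0$, and $n<4$.
\end{proposition}

On such an interval, we integrate \eqref{eq:flux} and multiply $U$ by
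$\beta^{-1/n}$, which changes $K$ and $m$ by the same fixed factor. The
problem becomes
\begin{equation}\label{eq:main}
\begin{cases}
I(U)'=\F[U]:=U^{-n}(xU+\kappa M_U),\quad U>0 &\text{in }(-a_-,a_+),\\
U=0&\text{elsewhere},\\
U(x)/\sqrt{|x-x_0|}\to K&\text{at }x_0=-a_-,\ a_+,
\end{cases}
\end{equation}
where
\[
M_U(x)=\int_x^\infty U\quad(x>0),\qquad M_U(x)=-\int_{-\infty}^xU\quad(x<0),
\]
and where, by \eqref{eq:exponents}, the constant $\kappa=\gamma/\beta$ satisfies
\begin{equation}\label{eq:kappa}
0\le\kappa<1+\frac3n .
\end{equation}
From now on $n$ and $\kappa$ are fixed. A \emph{solution} is a
continuous function satisfying \eqref{eq:main} for some $a_\pm>0$ and
some $K=K_U\ge0$. If $U$ is a solution, so are $\check U(x)=U(-x)$ and
$a^{3/n}U(x/a)$, $a>0$. We write $\rho(x)=\sqrt{(1-x^2)_+}$.

\begin{proposition}\label{prop:exist}
Let $0<n<4$. For every $k\ge0$ there is an even solution $U_k$ on
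$(-1,1)$ such that $U_k/\rho$ is non-increasing on $[0,1)$ and tends to
$k$ at $\pm1$.
\end{proposition}

\begin{proposition}\label{prop:unique}
Let $0<n<4$. Every solution is equal to $a^{3/n}U_k(x/a)$ for some $a>0$
and $k\ge0$. If $U$ and $W$ are solutions with $\supp U\subset\supp W$
and $K_U\le\theta K_W$ for some $\theta\ge1$, then $U\le\theta W$.
\end{proposition}

\subsection{General strategy}

As in \cite{IM}, which follows \cite{FB}, existence comes from a Green
function and Schauder's theorem. We use the variable $\artanh x$, in
which the Green function is a convolution kernel. This gives a
representation formula for all solutions, whether even or not.

Uniqueness rests on the formula
\begin{equation}\label{eq:kernel}
I(w)'(x)=\frac2\pi\int_\R\frac{w(z)}{(z-x)^3}\,dz .
\end{equation}
Here and below, singular integrals are finite parts: $(z-x)^{-3}$ is the
mean of the distributions $(z-x\pm i0)^{-3}$. Smooth changes of
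variables therefore produce no correction terms.

Formula \eqref{eq:kernel} says nothing at an extremum of $w$. But if $w$
has the sign of $z-x$ and $w'(x)=0$, it gives $I(w)'(x)\ge0$. This
suggests comparing the slopes of two functions at equal heights, a
device that goes back to \cite{KPP}. We do so after the Kelvin transform
centered at the injection point, which makes each wing of a solution
monotone. We then use the sliding method \cite{BN}, with the amplitude
as parameter. The term $\kappa M_U$ has an unfavorable sign. When
$1\le n\le3$, it is controlled by \eqref{eq:kappa} alone. For other $n$,
it is absorbed by the integral \eqref{eq:kernel}, with the help of
explicit lower bounds on $U_k$. To prove symmetry, we compare the two
wings of one solution, and conclude with an identity that plays the role
of the Hopf lemma for antisymmetric functions (compare \cite{FJ}).

\section{Properties of the Green function}\label{sec:green}

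\subsection{A convolution kernel}

In this section and the next, $x=\tanh\tau$ and $z=\tanh\sigma$. Then
$dz=\rho(z)^2d\sigma$ and
\[
z-x=\rho(x)\rho(z)\sinh(\sigma-\tau),\qquad
1-xz=\rho(x)\rho(z)\cosh(\sigma-\tau).
\]
The Green function of $(-\Delta)^{1/2}$ on $(-1,1)$ is
\[
G(x,z)=\frac1\pi\ln\frac{1-xz+\rho(x)\rho(z)}{|x-z|}
=\frac1\pi\ln\coth\frac{|\sigma-\tau|}2
=\frac1\pi\artanh\frac{\rho(x)\rho(z)}{1-xz},
\]
and it satisfies $\int_{-1}^1G(x,z)\,dx=\rho(z)$; see \cite{BGR} and
\cite[Section~3]{IM}. We introduce the odd function
$g(\tau)=\frac1\pi\sinh\tau\,\ln\coth\frac{|\tau|}2$, so that
\[
\rho(x)\rho(z)g(\sigma-\tau)=(z-x)G(x,z).
\]
Expanding the logarithm, we find for $\tau\ge0$
\begin{equation}\label{eq:g}
g(\tau)=\frac1\pi\Big(1-\sum_{j\ge1}\frac{2e^{-2j\tau}}{4j^2-1}\Big)
\ge\frac{1-e^{-2\tau}}\pi .
\end{equation}
The derivative
\begin{equation}\label{eq:N}
N(\tau):=g'(\tau)=\frac1\pi\Big(\cosh\tau\,\ln\coth\frac{|\tau|}2-1\Big)
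=\frac4\pi\sum_{j\ge1}\frac{j\,e^{-2j|\tau|}}{4j^2-1}
\end{equation}
is even, positive, integrable and decreasing in $|\tau|$.

\begin{lemma}\label{lem:conv}
Let $\A$ be the Fourier multiplier with symbol
$(1+\omega^2)\tanh(\pi\omega/2)/\omega$. It is an automorphism of
$\mathcal S'(\R)$, whose inverse is the convolution with $N$. If $V$ is
bounded and continuous, and if $U(x)=\rho(x)V(\tau)$ is extended by zero
outside $(-1,1)$, then
\[
\rho^3I(U)'=-\frac{d}{d\tau}\A V\quad\text{in the sense of distributions on }(-1,1).
\]
\end{lemma}

\begin{proof}
By approximation, we may assume that $V\in C_c^\infty(\R)$. Changing
variables in \eqref{eq:kernel} gives
$\rho^3I(U)'=-\frac2\pi\sinh^{-3}*\,V$. We have
$2\sinh^{-3}=(\pa^2-1)(1/\sinh)$, and the Fourier transform of $1/\sinh$
is $-i\pi\tanh(\pi\omega/2)$. This proves the identity. By \eqref{eq:N}
and the partial fraction expansion of $\coth$, the Fourier transform of
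$N$ is
\[
\frac4\pi\sum_{j\ge1}\frac{4j^2}{(4j^2-1)(4j^2+\omega^2)}
=\frac{\omega\coth(\pi\omega/2)}{1+\omega^2}.
\]
Both symbols are smooth, with derivatives of at most polynomial growth.
\end{proof}

\subsection{Application: The linear problem}

In the next statement, the integrability of $\rho F$ is a conclusion
and not a hypothesis.

\begin{proposition}\label{prop:linear}
Let $U=\rho V$, where $V$ is continuous and $V(\pm\infty)=k$. Assume
that $F=I(U)'$ is locally bounded in $(-1,1)$ and has a constant sign
near each endpoint. Then $\rho F\in L^1(-1,1)$ and
$\int_{-1}^1\rho F=0$. With $\Phi(\tau)=\int_x^1\rho F\,dz$, we have
\begin{equation}\label{eq:rep}
V(\tau)=k+N*\Phi(\tau)=k+\int_{-1}^1g(\sigma-\tau)\rho(z)F(z)\,dz .
\end{equation}
Furthermore $U\in C^1(-1,1)$, and for every $\xi\in\R$,
\begin{equation}\label{eq:star}
U(x)-(x-\xi)U'(x)=k\,\frac{1-\xi x}{\rho(x)}+\int_{-1}^1G(x,z)(z-\xi)F(z)\,dz .
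\end{equation}
\end{proposition}

\begin{proof}
Define $\Phi=\A(V-k)$. By Lemma~\ref{lem:conv}, $\Phi'=-\rho^3F$. Hence
$\Phi$ is locally Lipschitz, and monotone near $\pm\infty$. For
$\varphi\in C_c^\infty(\R)$, the function $\Phi*\varphi=(V-k)*\A\varphi$
tends to $0$ at $\pm\infty$, because $\A\varphi$ is a Schwartz function.
By monotonicity, $\Phi(\pm\infty)=0$. This gives the two assertions on
$\rho F$, the expression of $\Phi$, and the first equality in
\eqref{eq:rep}. The second follows by integration by parts.

Since $\Phi'$ is integrable and locally bounded, $V'=N*\Phi'$ is
continuous. Using $\rho U'=V'-xV$, \eqref{eq:N} and $\int\rho F=0$, we get
\[
U=k\rho+\int_{-1}^1(z-x)G(x,z)F(z)\,dz,\qquad
U'=-\frac{kx}{\rho}-\int_{-1}^1G(x,z)F(z)\,dz,
\]
and \eqref{eq:star} follows.
\end{proof}

\subsection{Application: Proof of Proposition~\ref{prop:necessary}}

\begin{proof}[Proof of Proposition~\ref{prop:necessary}]
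If $\gamma>0$, integrating \eqref{eq:flux} over a component of $\Omega$
shows that this component contains $0$.

If $\gamma=0$, then $I(U)'=\beta xU^{1-n}$ in $\Omega$. Let $(b,c)$ be
the rightmost component, and suppose that $b\ge0$. By \eqref{eq:kernel},
the function $W=U\mathbf 1_{(b,\infty)}$ satisfies
\begin{equation}\label{eq:cut}
I(W)'(x)=\beta xU^{1-n}+\frac2\pi\int_{-\infty}^b\frac{U(z)}{(x-z)^3}\,dz>0
\quad\text{in }\{W>0\}.
\end{equation}
After mapping $(b,c)$ affinely onto $(-1,1)$, this contradicts the
identity $\int\rho F=0$ of Proposition~\ref{prop:linear}. So $b<0$. In
the same way, the leftmost component has a positive right endpoint. The
two components therefore coincide and contain $0$.

Finally, suppose that $n\ge4$, and map $\Omega$ affinely onto $(-1,1)$.
Since $U\le C\rho$, Equation \eqref{eq:main} shows that $F=I(U)'$ has a
constant sign near each endpoint, with
$|F|\ge cU^{1-n}\ge c\rho^{1-n}$ there. Then $\rho F$ is not
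integrable, which contradicts Proposition~\ref{prop:linear}.
\end{proof}

\begin{remark}\label{rem:H1}
Let $\gamma=0$ and $U\in H^1(\R)$, with any number of components. If
$U(b)=0$ for some $b\ge0$, then $W=U\mathbf 1_{(b,\infty)}$ is in
$H^1(\R)$ and satisfies \eqref{eq:cut}. Since
$0=-\int W'I(W)=\lim_{\eps\to0}\int(W-\eps)_+I(W)'$, we get $W=0$.
By reflection, $\Omega$ is again an interval containing $0$.
\end{remark}

In the rest of the paper, $0<n<4$. We will use standard interior
regularity: if $v$ is integrable and $I(v)$ is $C^{j,1/2}$ near a point,
then $v$ is $C^{j+1,1/2}$ near that point.

\begin{lemma}[Properties of solutions]\label{lem:reg}
Let $U$ be a solution, and let $d$ be the distance to the nearest tip.
Then $U$ is $C^1$ in $(-a_-,a_+)$, and smooth there except possibly at
$0$. In this interval,
\[
U-xU'>0\quad\text{and}\quad U\ge c\,d^{3/2},
\]
and $\mp2\sqrt d\,U'\to K_U$ as $x\to\pm a_\pm$.
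\end{lemma}

\begin{proof}
We map the interval affinely onto $(-1,1)$ and call $\xi$ the image of
the origin. Then $F=I(U)'$ has the sign of $x-\xi$, and
Proposition~\ref{prop:linear} applies. It gives $U\in C^1$ and
$U-(x-\xi)U'>0$. Smoothness away from $\xi$ follows by bootstrapping.
The function $\Phi$ is positive; it increases for $x<\xi$ and decreases
for $x>\xi$. By \eqref{eq:N} and \eqref{eq:rep}, $V\ge ce^{-2|\tau|}$,
that is $U\ge c\rho^3$.

Since $\rho U'=V'-xV$, it remains to show that $V'=N*\Phi'$ tends to $0$
at infinity. For this it is enough that $\rho^3F\to0$ at the tips. We
consider $x$ close to $1$. As $U/(x-\xi)$ is decreasing, we have
$U(z)\le2U(x)$ for $z>x$. Hence $cU^{1-n}\le F\le CU^{1-n}$, which
settles the case $n\le1$. If $n>1$, then
\[
V(\tau)\ge g(1)\Phi(\tau)\ge c\,U(x)^{1-n}\int_x^1\rho\ge c\rho(x)^3U(x)^{1-n}.
\]
So $U^n\ge c\rho^4$, and $\rho^3F\le C\rho^{4/n-1}\to0$.
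\end{proof}

\section{Construction of even solutions}\label{sec:even}

We first prove lower bounds that do not depend on $k$. The first is an
explicit version of the non-degeneracy estimate of
\cite[Section~4.1]{IM}. The values of the constants will be needed in
Appendix~\ref{app:H}.

\begin{lemma}[Uniform estimates]\label{lem:lower}
Let $U=\rho V$ be an even solution on $(-1,1)$, with $V$ non-increasing
in $|\tau|$. Let $0\le x<1$. If $1\le n<4$, then
\begin{equation}\label{eq:low1}
U(x)^n\ge\frac{n}{2\pi(4-n)}\,\rho(x)^4 .
\end{equation}
If $0<n<1$, then, with $c>0$ depending only on $n$,
\begin{equation}\label{eq:low2}
U(x)^n\ge\max\Big(c,\frac{3\kappa}{250}\Big)\,2^{-n}(1-x)^{3n/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $F=\F[U]$, which is odd, and $k=V(\infty)$.

\emph{The case $n\ge1$.} By \eqref{eq:rep},
\[
V(\tau)=k+\int_0^1[g(\sigma-\tau)+g(\sigma+\tau)]\rho F\,dz,
\]
and the bracket is positive. For $z\ge x$, we have
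$\rho(z)F(z)\ge z\rho(z)^{2-n}V(\tau)^{1-n}$, and by \eqref{eq:g} the
bracket is at least $\frac2\pi(1-e^{-2\sigma}\cosh2\tau)$. Moreover,
\[
\cosh2\tau=\frac{1+x^2}{1-x^2}\le\frac1{1-x},\qquad
ze^{-2\sigma}=\frac{z\rho(z)^2}{(1+z)^2}\le\frac{\rho(z)^2}4 .
\]
Therefore
\[
V(\tau)^n\ge\frac2\pi\int_x^1\Big(z\rho(z)^{2-n}-\frac{\rho(z)^{4-n}}{4(1-x)}\Big)dz
\ge\frac2\pi\Big(\frac1{4-n}-\frac14\Big)\rho(x)^{4-n},
\]
which is \eqref{eq:low1}.

\emph{The case $n<1$.} Let $m=\int U$. Integrating \eqref{eq:star} with
$\xi=0$ gives
\begin{equation}\label{eq:mass}
m=\frac\pi2k+\int_0^1z\rho F\,dz .
\end{equation}
Since $\artanh p\ge p$, we have
$G(x,z)+G(x,-z)\ge\frac2\pi\rho(x)\rho(z)$. So \eqref{eq:star} and
\eqref{eq:mass} imply $U-xU'\ge\frac2\pi m\rho$. Integrating this
inequality and using $\arccos z\ge\sqrt{2(1-z)}$, we obtain
\begin{equation}\label{eq:harnack}
U(x)\ge\frac{2m}\pi\,x\int_x^1\frac{\rho(z)}{z^2}\,dz
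=\frac{2m}\pi\int_x^1\arccos z\,dz\ge\frac35\,m\,(1-x)^{3/2},
\end{equation}
because $4\sqrt2/(3\pi)>3/5$.

We now bound $m$ from below in two ways. First,
$m\ge\int_0^1z^2\rho U^{1-n}\ge cm^{1-n}$, so that $m\ge c$. Second,
\eqref{eq:harnack} gives $M_U(z)\ge\frac6{25}m(1-z)^{5/2}$. The function
$p(z)=20z(1-z)^3$ is a probability density on $(0,1)$, bounded by
$12/5$. By \eqref{eq:mass} and Jensen's inequality,
\[
m\ge\kappa\int_0^1z\rho M_UU^{-n}\ge\frac{3\kappa m}{250}\int_0^1pU^{-n}
\ge\frac{3\kappa m}{250}\Big(\frac{6m}5\Big)^{-n}.
\]
Hence $(3m/5)^n\ge\frac{3\kappa}{250}2^{-n}$, and \eqref{eq:low2}
follows from \eqref{eq:harnack}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
Let first $k>0$. We consider the closed convex subset $\mathcal C$ of
$C([-\infty,\infty])$ formed by the even functions $V$ which are
non-increasing in $|\tau|$ and satisfy $k\le V\le A$. For
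$V\in\mathcal C$, set
\[
\Phi_V(\tau)=\int_{|x|}^1\rho\,\F[\rho V]\,dz,\qquad \mathcal TV=k+N*\Phi_V .
\]
On $(0,1)$ we have $0<\F[\rho V]\le(1+\kappa)(\rho V)^{1-n}$, and so
\begin{equation}\label{eq:compact}
\Phi_V+|\Phi_V'|\le C\max(k^{1-n},A^{1-n})\,\rho^{4-n}.
\end{equation}
Both $N$ and $\Phi_V$ are even and non-increasing in $|\tau|$, hence so
is their convolution. It follows that
$\mathcal T\mathcal C\subset\mathcal C$ for $A$ large. By
\eqref{eq:compact}, the functions $\mathcal TV$ are equi-Lipschitz and
tend to $k$ uniformly at infinity. So $\mathcal T\mathcal C$ is
relatively compact. The map $\mathcal T$ is continuous by dominated
convergence. Schauder's theorem gives a fixed point $V_k$, and
$U_k=\rho V_k$ is a solution by Lemma~\ref{lem:conv}.

We now let $k\to0$. If $n\ge1$, then \eqref{eq:low1} gives
$|\Phi_{V_k}'|\le C\rho^{4/n-1}$. If $n<1$, then
$V_k(0)\le k+CV_k(0)^{1-n}$, so $V_k$ is bounded and
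$|\Phi'_{V_k}|\le C\rho^{4-n}$. These bounds are uniform for $k\le1$, and
they also hold for $\Phi_{V_k}$. A subsequence of $V_k$ therefore
converges uniformly. Its limit $V_0$ is positive on $\R$ by
Lemma~\ref{lem:lower}, and $V_0=N*\Phi_{V_0}$ by dominated convergence.
\end{proof}

\section{A comparison principle}\label{sec:comparison}

\subsection{Inversion at the injection point}

Let $B$ be continuous, positive on an interval $(-b_-,b_+)$ containing
$0$, and zero elsewhere. Its \emph{wings} are the functions
$B_\pm(x)=B(\pm x)$, $x\ge0$, of lengths $b_\pm$. We call $B$
\emph{admissible} if there is $K_B\geq0$ such that each wing $f$, of
length $b$, satisfies
\[
f\in C^1([0,b))\cap C^\infty((0,b)),\quad f-xf'>0\text{ on }[0,b),\quad
\lim_{x\to b}2\sqrt{b-x}\,f'(x)=-K_B.
\]
Solutions are admissible by Lemma~\ref{lem:reg}. Since $f/x$ is decreasing,
\begin{equation}\label{eq:ell}
\int_x^bf\le\frac{b^2-x^2}{2x}\,f(x).
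\end{equation}

Set $\hat f(r)=rf(1/r)$ for $r>1/b$, and $\hat f(r)=0$ for all real
$r\le1/b$. At $r=1/x>1/b$ we have $\hat f'(r)=f(x)-xf'(x)>0$. So
$\hat f$ is an increasing bijection from $[1/b,\infty)$ onto
$[0,\infty)$. We denote its inverse by $R_f$, and its slope at height
$\zeta>0$ by
\[
S_f(\zeta)=\hat f'(R_f(\zeta))=1/R_f'(\zeta).
\]
The function $S_f$ is positive and continuous, and
\begin{equation}\label{eq:ends}
\lim_{\zeta\to0}\zeta S_f(\zeta)=\frac{K_B^2}2,\qquad
\lim_{\zeta\to\infty}S_f(\zeta)=f(0).
\end{equation}
If a wing $f_2$ is at least as long as a wing $f_1$, then
\begin{equation}\label{eq:steep}
S_{f_2}\ge S_{f_1}\ \Longrightarrow\
R_{f_1}-R_{f_2}\text{ is non-negative and non-decreasing,}
\end{equation}
and in that case $f_1\le f_2$.

We now write both sides of \eqref{eq:main} in these variables. The
substitutions $z=\pm1/q$ in \eqref{eq:kernel} give, for
$x=1/r\in(0,b_+)$,
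\[
x^3I(B)'(x)=\frac2\pi\int_0^\infty\frac{\hat B_+(q)}{(r-q)^3}\,dq
-\frac2\pi\int_0^\infty\frac{\hat B_-(q)}{(r+q)^3}\,dq .
\]
Let $U$ and $B$ be admissible and let $s\ge0$. If $x=1/r$ and
$y=1/(r-s)$ are interior points of their respective right wings, we
deduce that
\begin{equation}\label{eq:diff}
x^3I(U)'(x)-y^3I(B)'(y)=\frac2\pi\int_0^\infty
\Big(\frac{w(q)}{(r-q)^3}+\frac{\tilde w(q)}{(r-s+q)^3}\Big)dq,
\end{equation}
where
\[
w(q)=\hat U_+(q)-\hat B_+(q-s),\qquad \tilde w(q)=\hat B_-(q)-\hat U_-(q-s).
\]
For the other side of the equation, let $\zeta=U(x)/x$ and
$X(\eta)=1/R_{U_+}(\eta)$. The layer cake formula for $U(z)/z$ gives
$M_U(x)=\frac12\int_0^\zeta(X(\eta)^2-x^2)\,d\eta$. Hence
\begin{equation}\label{eq:layer}
x^3\F[U](x)=\zeta^{-n}\int_0^\zeta E(x,X(\eta))\,d\eta,\quad
E(x,X)=x^{5-n}\Big[1+\frac\kappa2\Big(\frac{X^2}{x^2}-1\Big)\Big].
\end{equation}
If $1/x-1/X=p>0$, then $X/x=1/(1-px)$. Consequently,
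\begin{equation}\label{eq:Emono}
E(x,X)\text{ is strictly increasing in $x$ when $1/x-1/X>0$ is kept fixed.}
\end{equation}

\subsection{Supersolutions}

An admissible function $B$ is a \emph{strict supersolution} if
$x(I(B)'-\F[B])>0$ at all points $x\ne0$ of $\{B>0\}$.

Let $W$ be a solution on $(-b_-,b_+)$. Let $T$ be the function with
$T(0)=1$ which is affine on $[-b_-,0]$ and on $[0,b_+]$ and vanishes
outside $(-b_-,b_+)$. We set
\[
\chi(x)=\sqrt{[(b_+-x)(b_-+x)]_+}+T(x),\qquad W_\eps=W+\eps\chi .
\]
The first term of $\chi$ increases the toughness, and the second creates
a concave corner at the origin. The function $W_\eps$ is admissible.

\begin{lemma}\label{lem:super}
Let $\nu_0>1$. If $\eps>0$ is small enough, then $\nu W_\eps$ is a strict
supersolution for every $\nu\ge\nu_0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:conv}, $I(\rho)'=0$ in $(-1,1)$. Together with
$I(T)(x)=\frac1\pi\int T'(z)(z-x)^{-1}dz$, this gives
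\[
I(\chi)'(x)=\frac{b_++b_-}{\pi x(b_+-x)(b_-+x)}\quad\text{in }(-b_-,b_+)\setminus\{0\}.
\]
Thus $\F[W]$, $\F[W_\eps]$ and $I(\chi)'$ all have the sign of $x$. Since
$\F[\nu B]=\nu^{1-n}\F[B]$, it suffices to prove that
\begin{equation}\label{eq:super}
|\F[W_\eps]|<\nu_0^n\big(|\F[W]|+\eps|I(\chi)'|\big).
\end{equation}
Write $|\F[B]|=B^{1-n}v_B$ with $v_B=|x|+\kappa|M_B|/B$, and choose
$\delta>0$ with $(1+\delta)^2<\nu_0^n$. By \eqref{eq:ell},
$v_{W_\eps}\le(1+\delta)|x|$ in a neighborhood of the tips which does not
depend on $\eps$. Outside this neighborhood, $|M_{W_\eps}|/W_\eps$
converges uniformly to $|M_W|/W$, which is bounded away from zero. Hence
$v_{W_\eps}\le(1+\delta)v_W$ everywhere for small $\eps$.

This proves \eqref{eq:super} if $n\ge1$. If $n<1$, it proves
\eqref{eq:super} wherever $\eps\chi\le\delta W$. At the remaining
points, the bounds $W\ge cd^{3/2}$ and $\chi\le Cd^{1/2}$ imply
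$d\le C\eps$. There $\eps|I(\chi)'|\ge c>0$, whereas
$|\F[W_\eps]|\le C\eps^{1-n}$. So \eqref{eq:super} holds for small $\eps$.
\end{proof}

\subsection{The slopes cannot touch}

For $0<\mu<1$, let
\[
\Lambda(\mu)=\kappa+n-5+\frac\kappa2(n-3)\Big(\frac1{(1-\mu)^2}-1\Big).
\]
We consider the following lower bound for a wing $f$ of length $b$:
\begin{equation}\label{eq:H}\tag{H}
\frac2\pi f(x)^n\ge b^3\mu^3(1-\mu)^3\Lambda(\mu)
\quad\text{for }0<x<b,\ \ 0<\mu\le1-\frac xb .
\end{equation}
This condition is invariant under the scaling $f\mapsto a^{3/n}f(\cdot/a)$.
The next lemma is an elementary consequence of \eqref{eq:kappa} and
Lemma~\ref{lem:lower}. It is proved in Appendix~\ref{app:H}.

\begin{lemma}\label{lem:H}
For every $k\ge0$, the wings of $U_k$ satisfy \eqref{eq:H}.
\end{lemma}

We can now state the key step of the proof.

\begin{lemma}[No contact]\label{lem:contact}
Let $U$ be a solution such that $U_+$ satisfies \eqref{eq:H}. Let $B$ be
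a strict supersolution such that $B_+$ is at least as long as $U_+$.
Assume that one of the following holds:
\[
\text{\upshape(a)}\ \ B_-\ge U_-;\qquad\qquad
\text{\upshape(b)}\ \ B_-\ge U_+\text{ and }B_+\ge U_- .
\]
If $S_{B_+}\ge S_{U_+}$ on $(0,\infty)$, then $S_{B_+}>S_{U_+}$ on $(0,\infty)$.
\end{lemma}

\begin{proof}
Suppose that the slopes are equal at some height $\zeta\in(0,\infty)$. Let
\[
r=\frac1x=R_{U_+}(\zeta),\qquad r-s=\frac1y=R_{B_+}(\zeta).
\]
For $0<\eta<\zeta$, let $X=1/R_{U_+}(\eta)$ and $Y=1/R_{B_+}(\eta)$. By
\eqref{eq:steep}, we have $s\ge0$ and
\begin{equation}\label{eq:XY}
x<X\le a_+,\qquad X\le Y,\qquad 0<\frac1y-\frac1Y\le\frac1x-\frac1X .
\end{equation}

\emph{Step 1: The non-local term.} We use \eqref{eq:diff}. Since
$R_{U_+}-R_{B_+}$ is non-decreasing, $w\ge0$ on $(0,r)$ and $w\le0$ on
$(r,\infty)$. Moreover $w$ is smooth near $r$, and $w(r)=w'(r)=0$. The
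change of sign forces $w''(r)=0$. So the integral in \eqref{eq:diff}
converges absolutely.

In case (a) we have $\tilde w\ge0$, because $\hat U_-$ is non-decreasing.
In case (b) we have $\tilde w\ge w$. In both cases,
$\tilde w\ge\min(w,0)$. For $q>r$, the integrand in \eqref{eq:diff} is
therefore at least $|w(q)|[(q-r)^{-3}-(q+r-s)^{-3}]\ge0$. For $q<r$, it
is at least $w(q)(r-q)^{-3}$, and $w(q)$ is the measure of the set of
$\eta\in(0,\zeta)$ such that $1/X<q\le s+1/Y$. Tonelli's theorem gives
\[
x^3I(U)'(x)-y^3I(B)'(y)\ge\frac1\pi\int_0^\zeta
\Big[\Big(\frac1y-\frac1Y\Big)^{-2}-\Big(\frac1x-\frac1X\Big)^{-2}\Big]d\eta .
\]
By \eqref{eq:layer}, applied to the solution $U$ and to the strict
supersolution $B$, the left hand side is strictly less than
$\zeta^{-n}\int_0^\zeta[E(x,X)-E(y,Y)]\,d\eta$. We deduce that
\begin{equation}\label{eq:neg}
\int_0^\zeta[Q(y,Y)-Q(x,X)]\,d\eta<0,\quad
Q(z,Z):=E(z,Z)+\frac{\zeta^n}\pi\Big(\frac1z-\frac1Z\Big)^{-2}.
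\end{equation}

\emph{Step 2: The integrand in \eqref{eq:neg} is non-negative.} Fix
$\eta$, and define $y_1$ by $1/y_1-1/X=1/y-1/Y$. By \eqref{eq:XY}, we
have $x\le y_1<X$ and $y_1\le y$. By \eqref{eq:Emono},
$Q(y,Y)\ge Q(y_1,X)$. It remains to check that $z\mapsto Q(z,X)$ is
non-decreasing on $[x,X)$. With $\mu=1-z/X$, we compute
\begin{align*}
z^{n-4}\,\pa_zQ(z,X)
&=(5-n)\Big(1-\frac\kappa2\Big)+\frac\kappa2(3-n)\frac{X^2}{z^2}
+\frac{2(\zeta z)^n}{\pi z^3\mu^3}\\
&=-\Lambda(\mu)+\frac{2(\zeta z)^n}{\pi z^3\mu^3}.
\end{align*}
Here $\zeta z\ge U(x)$, $z\le a_+(1-\mu)$ and $0<\mu\le1-x/a_+$. So this
quantity is non-negative by \eqref{eq:H}. Hence $Q(y,Y)\ge Q(x,X)$,
which contradicts \eqref{eq:neg}.
\end{proof}

\subsection{Sliding}

\begin{proposition}\label{prop:slide}
Let $U$ be a solution.
\begin{itemize}
\item[\upshape(a)] Assume that both wings of $U$ satisfy \eqref{eq:H}.
If $W$ is a solution with $\supp U\subset\supp W$ and $K_U\le\theta K_W$
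for some $\theta\ge1$, then $U\le\theta W$.
\item[\upshape(b)] Assume that $a_+\le a_-$ and that $U_+$ satisfies
\eqref{eq:H}. Then $R_{U_+}-R_{U_-}$ is non-negative and non-decreasing.
\end{itemize}
\end{proposition}

\begin{proof}
In case (b), we set $W=\check U$ and $\theta=1$. In both cases, fix
$\nu_0>\theta$, take $\eps$ as in Lemma~\ref{lem:super}, and let
$B^\nu=\nu W_\eps$.

For a wing $f$, put $\Sigma_f(\zeta)=\frac\zeta{1+\zeta}S_f(\zeta)$. By
\eqref{eq:ends}, this function extends continuously to $[0,\infty]$.
For the wings of $W_\eps$, the extension is positive. We also have
\begin{equation}\label{eq:Sigma}
\Sigma_{\nu f}(\zeta)=\nu\,\frac{\nu+\zeta}{1+\zeta}\,\Sigma_f(\zeta/\nu).
\end{equation}
We claim that, for all $\nu\ge\nu_0$,
\begin{equation}\label{eq:claim}
\Sigma_{B^\nu_\pm}>\Sigma_{U_\pm}\quad\text{on }[0,\infty],
\end{equation}
for both signs in case (a), and for the sign $+$ in case (b).

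By \eqref{eq:Sigma}, the claim holds for large $\nu$, and the left hand
side is jointly continuous in $(\nu,\zeta)$. If the claim fails, there
is thus a largest $\nu\ge\nu_0$ for which it fails. For this $\nu$,
\eqref{eq:claim} holds with $\ge$, and equality occurs at some
$\zeta\in[0,\infty]$. After a reflection in case (a), we may assume that
it occurs on the right wing. In case (a), \eqref{eq:steep} gives
$B^\nu\ge U$ on $\R$. In case (b), $B^\nu\ge\check U$ by definition.

Lemma~\ref{lem:contact} now excludes $0<\zeta<\infty$. The value
$\zeta=0$ is excluded because $K_{B^\nu}>\nu K_W\ge K_U$. Equality at
$\zeta=\infty$ means that $B^\nu(0)=U(0)$. In case (b) this is false,
since $B^\nu(0)>\nu U(0)$. In case (a) it is impossible, since the
non-negative function $B^\nu-U$ has a concave corner at $0$. This proves
\eqref{eq:claim}.

We apply \eqref{eq:steep} with $\nu=\nu_0$, then let $\eps\to0$, and
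finally let $\nu_0\to\theta$. The wings converge uniformly, so the
functions $R$ converge pointwise. Both conclusions follow.
\end{proof}

\section{Proof of the main result}\label{sec:main}

\subsection{Symmetry and uniqueness: Proof of Proposition~\ref{prop:unique}}

\begin{lemma}[Symmetry]\label{lem:sym}
Every solution is even, and its wings satisfy \eqref{eq:H}.
\end{lemma}

\begin{proof}
Let $U$ be a solution and $F=\F[U]$. We may assume that $a_+\le a_-$.
By Lemma~\ref{lem:H} and Proposition~\ref{prop:slide}(a),
\[
a_+^{3/n}U_0(x/a_+)\le U(x).
\]
Hence $U_+$ satisfies \eqref{eq:H}. By Proposition~\ref{prop:slide}(b),
$R_{U_+}-R_{U_-}$ is non-negative and non-decreasing. In particular
$U_+\le U_-$, so the masses $m_\pm=\int_0^\infty U_\pm$ satisfy
$m_+\le m_-$.

As $q\to\infty$, we have $\hat U_\pm(q)=U(0)q\pm U'(0)+o(1)$. So
$R_{U_+}-R_{U_-}$ increases to the limit $s=-2U'(0)/U(0)\ge0$, and
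\[
w(q):=\hat U_+(q)-\hat U_-(q-s)\ge0\quad\text{for all }q .
\]

\emph{Step 1: The function $w$ is integrable.} Near the origin, $F$ is
Lipschitz on each side of $0$. So $F(x)+F(-x)$ and $-xF(x)$ are
Lipschitz near $0$. There, they are the images under $I$ of the
integrable functions $U'(x)+U'(-x)$ and $U-xU'$. These two functions are
therefore $C^{1,1/2}$ near $0$. Their derivatives vanish at $0$: the
first is even, and the second is $U(0)+o(x)$ because $U$ is $C^1$. It
follows that
\[
U(x)-U(-x)=2U'(0)x+O(|x|^{5/2}),\qquad U-xU'=U(0)+O(|x|^{3/2}).
\]
In the inverted variable, this gives
\begin{align*}
\hat U_+(q)-\hat U_-(q)&=2U'(0)+O(q^{-3/2}),\\
\hat U_-(q)-\hat U_-(q-s)&=sU(0)+O(q^{-3/2}).
\end{align*}
Adding the two lines, we find $w(q)=O(q^{-3/2})$.

\emph{Step 2: The function $w$ vanishes.} We apply \eqref{eq:diff} with
$B=\check U$, for which $\tilde w=w$. Since
$F(0^\pm)=\pm\kappa U(0)^{-n}m_\pm$, we obtain, as $r\to\infty$,
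\[
\frac2\pi\int_0^\infty w(q)\Big(\frac1{(r-q)^3}+\frac1{(r-s+q)^3}\Big)dq
=\frac{\kappa U(0)^{-n}(m_+-m_-)+o(1)}{r^3}.
\]
Let $0\le\varphi\in C_c^\infty(1,2)$, $\varphi\ne0$. The function
$\Theta(p)=\int\varphi(r)(r-p)^{-3}dr$ is continuous and bounded, and
$\Theta(0)>0$. Multiplying by $L^2\varphi(r/L)$ and integrating in $r$,
we get, as $L\to\infty$,
\[
\frac2\pi\int_0^\infty w(q)\Big[\Theta\Big(\frac qL\Big)+\Theta\Big(\frac{s-q}L\Big)\Big]dq
=\Theta(0)\,\kappa U(0)^{-n}(m_+-m_-)+o(1).
\]
By Step 1 and dominated convergence,
\[
\frac4\pi\int_0^\infty w=\kappa U(0)^{-n}(m_+-m_-)\le0 .
\]
Since $w\ge0$, we conclude that $w=0$.

\emph{Step 3: The shift $s$ vanishes.} We now have
$R_{U_+}-R_{U_-}=s$ at all heights. Fix $\zeta>0$, and let
$x=1/R_{U_+}(\zeta)$, $y=1/R_{U_-}(\zeta)$, $X=1/R_{U_+}(\eta)$ and
$Y=1/R_{U_-}(\eta)$. Then $1/x-1/X=1/y-1/Y$. By \eqref{eq:diff} and
\eqref{eq:layer},
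\[
\int_0^\zeta E(x,X)\,d\eta=\int_0^\zeta E(y,Y)\,d\eta .
\]
If $s>0$, then $y>x$, and this contradicts \eqref{eq:Emono}. So $s=0$
and $U_+=U_-$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unique}]
By Lemma~\ref{lem:sym}, Proposition~\ref{prop:slide}(a) applies to all
solutions. This is the comparison statement. With $\theta=1$, it shows
that a solution is determined by its support and its toughness. The
support of a solution is an interval $[-a,a]$. The solution
$a^{3/n}U_k(x/a)$ has this support, and its toughness is
\begin{equation}\label{eq:K}
K=\sqrt2\,k\,a^{\frac3n-\frac12},
\end{equation}
which takes every non-negative value as $k$ varies.
\end{proof}

\subsection{Prescribing the mass: Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (ii) is contained in Proposition~\ref{prop:necessary}. Let $n<4$.
By Propositions~\ref{prop:necessary}--\ref{prop:unique}, the profiles
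are, up to the factor $\beta^{1/n}$, exactly the functions
$a^{3/n}U_k(x/a)$. These are even and strictly decreasing on $[0,a]$.
For fixed $K$, there is one of them for each $a>0$, with $k$ given by
\eqref{eq:K}. Its mass is
\[
\mathcal M(a)=a^{1+\frac3n}m_k,\qquad m_k=\int U_k .
\]
We must show that $\mathcal M$ is an increasing homeomorphism of
$(0,\infty)$. This is clear if $K=0$, since then $k=0$.

Let $K>0$. For $0<k<k'$, Proposition~\ref{prop:unique} gives
\[
U_k\le U_{k'}\le\frac{k'}k\,U_k .
\]
So $m_k/k$ is a continuous, non-increasing function of $k>0$. It is at
least $\pi/2$, because $U_k\ge k\rho$. By \eqref{eq:K},
\[
\mathcal M(a)=\frac K{\sqrt2}\,a^{3/2}\,\frac{m_k}k,\qquad
k=\frac K{\sqrt2}\,a^{\frac12-\frac3n},
\]
and $k$ is a decreasing function of $a$. Hence $a^{-3/2}\mathcal M(a)$ is
positive, continuous and non-decreasing. It follows that $\mathcal M$ is
continuous and strictly increasing, with limits $0$ at $0$ and $\infty$
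at $\infty$.

Finally, let $U$ and $W$ be solutions of equal mass with $K_U<K_W$. If
$\supp U\subset\supp W$, then $U\le W$ by Proposition~\ref{prop:unique}.
This forces $U=W$, which is absurd. So $W$ has the strictly shorter
support.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:H}}\label{app:H}

Here $b=1$ and $0<\mu\le1-x$.

\emph{The case $1\le n\le3$.} By \eqref{eq:kappa},
\[
\Lambda(\mu)\le\kappa+n-5\le\frac{(n-1)(n-3)}n\le0,
\]
so \eqref{eq:H} holds for every wing.

\emph{The case $3<n<4$.} Now $\kappa<2$, and so
\[
\Lambda(\mu)=\Big(\frac\kappa2-1\Big)(5-n)+\frac{\kappa(n-3)}{2(1-\mu)^2}\le\frac1{(1-\mu)^2}.
\]
The right hand side of \eqref{eq:H} is thus at most
$\mu^3(1-\mu)\le\mu^2/4$. By \eqref{eq:low1}, the left hand side is at
least $3(1-x)^2/\pi^2\ge\mu^2/4$.

\emph{The case $0<n<1$.} Let $\mu_0=(1-n)/3$. Since $n\kappa/(n+3)<1$,
\[
\kappa+n-5\le\kappa-(5-n)\frac{n\kappa}{n+3}
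=\kappa\,\frac{(1-n)(3-n)}{n+3}\le\kappa(3-n)\mu_0 .
\]
Together with $(1-\mu)^{-2}-1\ge2\mu$, this gives
$\Lambda(\mu)\le3\kappa(\mu_0-\mu)_+$. We may therefore assume that
$\mu=p\mu_0$ with $0<p<1$. We have
\[
p^{3-3n/2}(1-p)\le p^{3/2}(1-p)\le\tfrac25\big(\tfrac35\big)^{3/2}<\tfrac15
\]
and, since $1-n\le e^{-n}$ and $2\cdot3^{3/2}<e^{5/2}$,
\[
\mu_0^{4-3n/2}\le3^{-4}\,3^{3n/2}e^{-5n/2}\le3^{-4}\,2^{-n}.
\]
Hence the right hand side of \eqref{eq:H} is at most
\[
3\kappa\mu^3(\mu_0-\mu)=3\kappa\,\mu^{3n/2}\mu_0^{4-3n/2}p^{3-3n/2}(1-p)
\le\frac\kappa{135}\,2^{-n}\mu^{3n/2}.
\]
By \eqref{eq:low2}, the left hand side is at least
$\frac{3\kappa}{125\pi}2^{-n}\mu^{3n/2}$. Since $125\pi<405$, the proof
is complete. \qed

\begin{thebibliography}{99}

\bibitem{AD} J.~I. Adachi and E.~Detournay, \emph{Self-similar solution
of a plane-strain fracture driven by a power-law fluid}, Int. J. Numer.
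Anal. Meth. Geomech., 26 (2002), pp.~579--604.

\bibitem{BN} H.~Berestycki and L.~Nirenberg, \emph{On the method of
moving planes and the sliding method}, Bol. Soc. Brasil. Mat., 22
(1991), pp.~1--37.

\bibitem{BPW} F.~Bernis, L.~A. Peletier and S.~M. Williams, \emph{Source
type solutions of a fourth order nonlinear degenerate parabolic
equation}, Nonlinear Anal., 18 (1992), pp.~217--234.

\bibitem{BGR} R.~M. Blumenthal, R.~K. Getoor and D.~B. Ray, \emph{On the
distribution of first hits for the symmetric stable processes}, Trans.
Amer. Math. Soc., 99 (1961), pp.~540--554.

\bibitem{DV} M.~G. Delgadino and M.~Vaughan, \emph{Continuous
symmetrizations and uniqueness of solutions to nonlocal equations},
arXiv:2310.13221.

\bibitem{FJ} M.~M. Fall and S.~Jarohs, \emph{Overdetermined problems
with fractional Laplacian}, ESAIM Control Optim. Calc. Var., 21 (2015),
pp.~924--938.

\bibitem{FB} R.~Ferreira and F.~Bernis, \emph{Source-type solutions to
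thin-film equations in higher dimensions}, European J. Appl. Math., 8
(1997), pp.~507--524.

\bibitem{GK} J.~Geertsma and F.~de Klerk, \emph{A rapid method of
predicting width and extent of hydraulically induced fractures}, J.
Petroleum Technology, 21 (1969), pp.~1571--1581.

\bibitem{IM11} C.~Imbert and A.~Mellet, \emph{Existence of solutions for
a higher order non-local equation appearing in crack dynamics},
Nonlinearity, 24 (2011), pp.~3487--3514.

\bibitem{IM} C.~Imbert and A.~Mellet, \emph{Self-similar solutions for a
fractional thin film equation governing hydraulic fractures}, Comm.
Math. Phys., 340 (2015), pp.~1187--1229; arXiv:1403.7491.

\bibitem{KZ} S.~A. Khristianovich and Y.~P. Zheltov, \emph{Formation of
vertical fractures by means of highly viscous liquid}, in Proc. 4th
World Petroleum Congress, Rome, 1955, pp.~579--586.

\bibitem{KPP} A.~N. Kolmogorov, I.~G. Petrovsky and N.~S. Piskunov,
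\emph{\'Etude de l'\'equation de la diffusion avec croissance de la
quantit\'e de mati\`ere et son application \`a un probl\`eme
biologique}, Bull. Univ. \'Etat Moscou, S\'er. Int. A, 1 (1937),
pp.~1--25.

\bibitem{ST} A.~Segatti and R.~Taranets, \emph{On $\alpha$-entropy
solutions of a nonlocal thin film equation: existence and finite speed
of propagation}, arXiv:2601.19808.

\bibitem{SV} A.~Segatti and J.~L. V\'azquez, \emph{On a fractional thin
film equation}, Adv. Nonlinear Anal., 9 (2020), pp.~1516--1558;
arXiv:1902.01264.

\bibitem{SS} D.~A. Spence and P.~Sharp, \emph{Self-similar solutions for
elastohydrodynamic cavity flow}, Proc. Roy. Soc. London Ser. A, 400
(1985), pp.~289--313.

\end{thebibliography}

\end{document}
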